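\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbf C}
\newcommand{\MM}{\mathcal M}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\git}{/\!\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Deforming sums of two irreducible representations of a knot group: a proof by dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heusener and Porti used twisted Alexander polynomials to give a necessary condition, and a sufficient one, for a sum of two irreducible representations of a knot group to have irreducible deformations in $\SL_n(\C)$. Under the sufficient condition they also described the character variety near the sum. We give a short proof of these three theorems. Obstruction theory is replaced by one determinant and a dimension count on a Heegaard splitting.
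\end{abstract}

\section{Introduction}

Let $X$ be the exterior of an oriented knot in $S^3$, let $\Gamma=\pi_1(X)$, and let $\varphi\colon\Gamma\to\mathbf Z$ be the linking number with the knot. We write
\[
R_n(\Gamma)=\Hom(\Gamma,\SL_n(\C))\quad\text{and}\quad X_n(\Gamma)=R_n(\Gamma)\git\SL_n(\C)
\]
for the varieties of representations and of characters. Throughout, $\alpha\in R_a(\Gamma)$ and $\beta\in R_b(\Gamma)$ are irreducible and \emph{infinitesimally regular}, which means that
\[
\dim H^1(\Gamma;\fsl_a(\C)_{\Ad\alpha})=a-1,\qquad \dim H^1(\Gamma;\fsl_b(\C)_{\Ad\beta})=b-1 .
\]
The values $a=1$ and $b=1$ are allowed. For $n=a+b$ and $\lambda\in\C^*$, put
\[
\rho_\lambda=(\lambda^{b\varphi}\otimes\alpha)\oplus(\lambda^{-a\varphi}\otimes\beta)\in R_n(\Gamma).
\]
We say that $\rho_\lambda$ \emph{deforms to irreducible representations} if it is a limit of such representations. Equivalently, some component of $R_n(\Gamma)$ through $\rho_\lambda$ contains an irreducible representation.

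Let $\Delta_i^+$ and $\Delta_i^-$ be the $i$-th Alexander polynomials twisted by $\alpha\otimes\beta^*$ and by $\beta\otimes\alpha^*$ (see Section~\ref{sec:alex}). The three theorems below are due to Heusener and Porti \cite{HP15}. The first is a necessary condition.

\begin{thm}\label{thm:nec}
If $\rho_\lambda$ deforms to irreducible representations, then $\Delta_1^+(\lambda^n)$ and $\Delta_1^-(\lambda^{-n})$ both vanish.
\end{thm}

For $n=2$ this goes back to Burde \cite{Bur67} and de Rham \cite{dR67}, and it is a relative of Ribet's lemma \cite{Rib76}. The second theorem is a partial converse.

\begin{thm}\label{thm:suf}
If $\Delta_1^+$ has a simple root at $\lambda^n$ and $\Delta_0^+(\lambda^n)\ne0$, then $\rho_\lambda$ deforms to irreducible representations.
\end{thm}

The third describes the character variety near the character $\chi_\lambda$ of $\rho_\lambda$.

\begin{thm}\label{thm:str}
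With the assumptions of Theorem~\ref{thm:suf}, exactly two components $Y$ and $Z$ of $X_n(\Gamma)$ pass through $\chi_\lambda$. Both have dimension $n-1$ and are smooth at $\chi_\lambda$, where they cross transversally along a subvariety of dimension $n-2$. There are irreducible characters in $Y$, and none in $Z$.
\end{thm}

The case $n=2$ of the last two theorems is in \cite{HPS01}; see also \cite{FK91,HP05}. The proof in \cite{HP15} first shows that a non-split extension $\rho^+$ of the two summands is a smooth point. This takes cup product and Bockstein computations, a smoothness criterion from \cite{HM14}, Goldman's obstructions and Artin's theorem. The quadratic cone at $\rho_\lambda$ is then computed to obtain Theorem~\ref{thm:str}. Ben Abdelghani and Heusener \cite{BAH24} follow a similar route for diagonal representations. Liu \cite{Liu25} treats roots of odd order on the unit circle, for $n=2$, by counting intersections.

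Our argument runs as follows. After normalizing the conjugation, the upper right blocks of the relations form a \emph{square} system $P\,p=0$, where $p$ consists of the upper right blocks of the generators. So $f=\det P$ vanishes at every normalized representation with $p\neq0$. As $\lambda$ varies, $f(\rho_\lambda)$ is the twisted Alexander polynomial up to a unit, and Theorem~\ref{thm:nec} follows. At a simple root, the normalized representations lie in a manifold of dimension $n+1$, in which $f=0$ is a smooth hypersurface. A Heegaard splitting shows that they have dimension at least $n$ at $\rho^+$. Hence they fill the hypersurface, which gives Theorem~\ref{thm:suf}. In the quotient, $X_n(\Gamma)$ becomes the union of two transverse hypersurfaces in $\C^n$.

No cup product or higher obstruction is computed, and no result of \cite{HP15} or \cite{HM14} is used. Apart from textbook material we quote two general theorems, which are also used in \cite{HP15}. One is the irreducibility of the commuting variety \cite{Ric79}. The other is Luna's theorem \cite{Lun73}, needed only for Theorem~\ref{thm:str}.

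Several ideas are borrowed. The passage through $\rho^+$, the use of a slice, and the coordinate $u=u_+u_-$ of Section~\ref{sec:nbhd} come from \cite{HPS01,BA02,HP05,HP15}. This coordinate is the analogue of a generator of the reducibility ideal in \cite{BC09}. The dimension bound is a form of Thurston's (see \cite{CS83}), and its proof is close to that of Falbel and Guilloux \cite{FG17}. The bounds in \cite{FG17,Por20} assume irreducibility and regularity on the boundary, and the one in \cite[Lemma~2.3]{BAH24} assumes that the point is reduced. The version below needs none of these assumptions, so it applies directly to $\rho^+$.

\medskip

Sections~\ref{sec:alex} and~\ref{sec:var} contain what we need about Alexander modules and about varieties of representations. The function $f$ is constructed in Section~\ref{sec:slice}. The three theorems are proved in Sections~\ref{sec:nec}, \ref{sec:suf} and~\ref{sec:nbhd}, and Section~\ref{sec:ex} illustrates the argument with the trefoil.

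\section{Twisted Alexander modules}\label{sec:alex}

In this section we express the twisted Alexander polynomials as determinants and compare their roots.

Fix a Wirtinger presentation $\Gamma=\langle\gamma_1,\dots,\gamma_g\mid r_1,\dots,r_{g-1}\rangle$, so that $\varphi(\gamma_i)=1$. Its $2$-complex is homotopy equivalent to $X$. The cohomology of $X$ with coefficients in a $\Gamma$-module $V$ is therefore computed by
\[
V\xrightarrow{\ \delta^0\ }V^g\xrightarrow{\ \delta^1\ }V^{g-1},\qquad
\delta^0v=(\gamma_iv-v)_i,\quad \delta^1d=(d(r_j))_j .
\]
Here $d\in V^g$ is regarded as the crossed morphism on the free group with values $d(\gamma_i)=d_i$. In particular $Z^1(\Gamma;V)=\ker\delta^1$ and $B^1(\Gamma;V)=\operatorname{im}\delta^0$.

Let $\Lambda=\C[t^{\pm1}]$, and write $\doteq$ for equality up to a unit of $\Lambda$. For a representation $\sigma$, the polynomial $\Delta_i^\sigma$ is the order of the $i$-th homology of $X$ with coefficients in $\sigma\otimes t^\varphi$. The order of a module that is not torsion is $0$. Let $\Gamma$ act on $\MM^+=M_{a\times b}(\Lambda)$ and $\MM^-=M_{b\times a}(\Lambda)$ by
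\[
\gamma\cdot A=t^{\varphi(\gamma)}\alpha(\gamma)A\beta(\gamma)^{-1},\qquad
\gamma\cdot B=t^{-\varphi(\gamma)}\beta(\gamma)B\alpha(\gamma)^{-1}.
\]
These modules are dual under $\operatorname{tr}(AB)$. We write $\MM^\pm_\tau$ for their specializations at $t=\tau\in\C^*$, and $\delta^1_\tau$ for the specialization of $\delta^1$. Set
\[
D_i^+(t)=\Delta_i^-(t^{-1}),\qquad D_i^-(t)=\Delta_i^+(t),
\]
so that $D_i^\pm$ is the order of $H_i(X;\MM^\mp)$.

\begin{lemma}\label{lem:split}
In a suitable $\Lambda$-basis of $(\MM^\pm)^g$, we have
\[
\delta^0=\begin{pmatrix}A_0\\0\end{pmatrix},\qquad \delta^1=\begin{pmatrix}0&A_1\end{pmatrix},
\]
where $A_0$ and $A_1$ are square matrices with $\det A_i\doteq D_i^\pm$. Moreover $D_0^\pm\neq0$.
\end{lemma}

\begin{proof}
Consider the chain complex $C_2\to C_1\to C_0$ with coefficients in $\MM^\mp$. Since $\gamma_1-1$ has nonzero determinant on $\MM^\mp$, the image of $\partial_1$ is free of rank $ab$. So $\ker\partial_1$ is a direct summand of $C_1$, of the same rank $ab(g-1)$ as $C_2$. The complex thus splits into two square matrices, which present $H_1$ and $H_0$, and the second is injective. The cochain complex of $\MM^\pm$ is its transpose.
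\end{proof}

\begin{cor}\label{cor:alex}
Let $\tau\in\C^*$, fix a sign, and put $h^i=\dim H^i(\Gamma;\MM^\pm_\tau)$.
\begin{itemize}
\item[(i)] $h^0>0$ if and only if $D_0^\pm(\tau)=0$.
\item[(ii)] $h^1>h^0$ if and only if $D_1^\pm(\tau)=0$. At a simple root, $h^1=h^0+1$.
\item[(iii)] Suppose that $h^0=0$, and let $W$ be a complement of $B^1(\Gamma;\MM^\pm_\tau)$ in $(\MM_\tau^\pm)^g$. Then $\dim W=ab(g-1)$, and $\det(\delta^1_t|_W)$ is the product of $D_1^\pm(t)$ and a Laurent polynomial that is nonzero at $\tau$.
\end{itemize}
\end{cor}

\begin{proof}
We have $h^0=\dim\ker A_0(\tau)$ and $h^1-h^0=\dim\ker A_1(\tau)$, which gives (i) and (ii). Next, $\delta^1_t=A_1(t)\,\pi_t$, where $\pi_t$ is the projection to the second block of coordinates. If $h^0=0$, the kernel of $\pi_\tau$ is $B^1(\Gamma;\MM^\pm_\tau)$. Then $\pi_\tau|_W$ is invertible, which gives (iii).
\end{proof}

The next lemma is Milnor's duality argument \cite{Mil62}; compare \cite{KL99,FKK12}.

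\begin{lemma}\label{lem:dual}
If $D_1^-\neq0$, then $D_1^+/D_0^+\doteq D_1^-/D_0^-$.
\end{lemma}

\begin{proof}
All coefficients are in $\MM^+$. Since $D_1^-\ne0$, the splitting above gives $H_2(X)=0$. By Poincar\'e duality, $H^2(X,\partial X)$ and $H^3(X,\partial X)$ are torsion of orders $D_1^-$ and $D_0^-$, and the other relative groups vanish.

Let $\mu$ and $\ell$ be a meridian and a longitude. The map $\mu-1$ is injective on $\MM^+$, with torsion cokernel $Q$. Hence $H^0(\partial X)=0$, while $H^1(\partial X)$ and $H^2(\partial X)$ are the kernel and the cokernel of $\ell-1$ on $Q$. These two modules have the same order.

By the exact sequence of the pair, $H^*(X)$ is torsion. Lemma~\ref{lem:split} then shows that $H^0(X)=0$, and that $H^1(X)$ and $H^2(X)$ have orders $D_0^+$ and $D_1^+$. Now take the alternating product of the orders in the exact sequence.
\end{proof}

\section{Varieties of representations}\label{sec:var}

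This section contains the dimension bound and the statement of Luna's theorem. We use Weil's computation \cite{Wei64}: at a representation $\sigma$, the differential of the relators of a presentation is the map $\delta^1$ of $\fsl_n(\C)_{\Ad\sigma}$, and the tangent space to the orbit is $B^1$. We also use that $R_n(\mathbf Z^2)$ is irreducible of dimension $n^2+n-2$ \cite[Theorem~C]{Ric79}.

\begin{prop}\label{prop:dim}
If only scalar matrices commute with $\sigma\in R_n(\Gamma)$, then $\dim_\sigma R_n(\Gamma)\geq n^2+n-2$.
\end{prop}

\begin{proof}
Take a Heegaard splitting of $X$ along a closed surface $F$ of genus $k$. One side is a handlebody, whose group $\Gamma_1$ is free of rank $k$. The other is a collar of $\partial X$ with $k-1$ one-handles attached, whose group $\Gamma_2$ is the free product of $\mathbf Z^2$ and a free group of rank $k-1$. Both groups are quotients of $\pi_1F$, and van Kampen's theorem gives
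\[
R_n(\Gamma)=R_n(\Gamma_1)\cap R_n(\Gamma_2)\quad\text{in }R_n(\pi_1F).
\]
Put $m=n^2-1$. The varieties $R_n(\Gamma_1)$ and $R_n(\Gamma_2)$ are irreducible, of dimensions $km$ and $km+n-1$.

As in \cite{Gol84}, the cokernel of the differential of the surface relator at $\sigma$ is
\[
H^2(F;\fsl_n(\C)_{\Ad\sigma})\cong H^0(F;\fsl_n(\C)_{\Ad\sigma})^* .
\]
It vanishes because $\pi_1F$ maps onto $\Gamma$. So $R_n(\pi_1F)$ is smooth of dimension $(2k-1)m$ at $\sigma$. The dimension of the intersection at $\sigma$ is therefore at least
\[
km+(km+n-1)-(2k-1)m=n^2+n-2.\qedhere
\]
\end{proof}

The following is Luna's fundamental lemma \cite[II.2]{Lun73}, read in the classical topology.

\begin{thm}[Luna]\label{thm:luna}
Let $G$ be a reductive group and $\psi\colon V\to V'$ an equivariant morphism of affine algebraic $G$-sets. Suppose that $v$ and $\psi(v)$ are smooth points with closed orbits, that $d\psi_v$ is bijective, and that $\psi$ is injective on $Gv$. Then $\psi$ induces an analytic isomorphism between open neighborhoods $U\subset V\git G$ and $U'\subset V'\git G$ of the images of $v$ and $\psi(v)$. Moreover, $\psi$ maps the preimage of $U$ isomorphically onto the preimage of $U'$.
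\end{thm}

\section{A slice and a determinant}\label{sec:slice}

Put $\rho=\rho_\lambda$ and $\tau=\lambda^n$. In this section we assume that the two summands of $\rho$ are not isomorphic. The spaces $H^0(\Gamma;\MM^\pm_\tau)$ consist of the intertwiners between the summands. By Schur's lemma and Corollary~\ref{cor:alex}(i), our assumption is thus equivalent to $D_0^+(\tau)\ne0$, and also to $D_0^-(\tau)\neq0$.

\paragraph{The slice.}
The stabilizer of $\rho$ in $G=\mathrm{PGL}_n(\C)$ is the group $T\cong\C^*$ of the classes of $\operatorname{diag}(z\Id_a,\Id_b)$. With $J=\operatorname{diag}(b\Id_a,-a\Id_b)$, the block decomposition of matrices gives
\begin{equation}\label{eq:dec}
\fsl_n(\C)_{\Ad\rho}=\mathcal D\oplus\MM^+_\tau\oplus\MM^-_\tau,\qquad
\mathcal D=\fsl_a(\C)_{\Ad\alpha}\oplus\fsl_b(\C)_{\Ad\beta}\oplus\C J .
\end{equation}
The group $T$ acts on $\mathcal D$, $\MM^+_\tau$, $\MM^-_\tau$ with weights $0$, $1$, $-1$. Choose complements
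\[
W_0\subset\mathcal D^g,\qquad W_\pm\subset(\MM_\tau^\pm)^g
\]
of the respective spaces of coboundaries. Since $(J,\dots,J)$ is not a coboundary, we may require that it lie in $W_0$. The sum $W=W_0\oplus W_+\oplus W_-$ is a complement of $B^1(\Gamma;\fsl_n(\C)_{\Ad\rho})$, so it has codimension $n^2-2$ in $\fsl_n(\C)^g$.

For $\sigma=(\sigma_i)\in\SL_n(\C)^g$, let $c(\sigma)\in\fsl_n(\C)^g$ be the tuple of traceless parts of the matrices $\sigma_i\rho(\gamma_i)^{-1}$. The map $c$ is $T$-equivariant, $c(\rho)=0$, and $dc_\rho$ is the identity. Define
\[
\Sigma=c^{-1}(W),\qquad S=\Sigma\cap R_n(\Gamma).
\]
Then $\Sigma$ is smooth at $\rho$, with tangent space $W$. Hence the conjugation map $G\times\Sigma\to\SL_n(\C)^g$ is a submersion at $(1,\rho)$, and every representation close to $\rho$ is conjugate to a point of $S$ close to $\rho$.

For $\sigma\in\Sigma$ we write
\begin{equation}\label{eq:blocks}
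\sigma_i\,\rho(\gamma_i)^{-1}=\begin{pmatrix}\Id_a+e_i&p_i\\ q_i&\Id_b+e_i'\end{pmatrix},
\end{equation}
so that $p=(p_i)\in W_+$ and $q=(q_i)\in W_-$. Note that $\sigma$ preserves $\C^a\oplus0$ exactly when $q=0$, and preserves $0\oplus\C^b$ exactly when $p=0$.

\begin{lemma}\label{lem:irr}
If $\sigma\in S$ is close to $\rho$, then every proper nonzero invariant subspace of $\sigma$ is $\C^a\oplus0$ or $0\oplus\C^b$. In particular, $\sigma$ is irreducible if $p\ne0$ and $q\neq0$.
\end{lemma}

\begin{proof}
These two subspaces are the only proper nonzero ones preserved by $\rho$. As Grassmannians are compact, an invariant subspace of $\sigma$ is close to one of them. By symmetry we may suppose that it is the graph of a small linear map $L\colon\C^a\to\C^b$, which we view in $\MM^-_\tau$.

The matrix $\rho(\gamma_i)$ sends this graph to the graph of $L_i=\gamma_i\cdot L$. By \eqref{eq:blocks}, invariance means that
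\[
q_i+(\Id_b+e_i')L_i=L\,(\Id_a+e_i+p_iL_i).
\]
Thus $\|q+\delta^0L\|=O(\|\sigma-\rho\|\,\|L\|)$. On the other hand, $\delta^0$ is injective and $q$ lies in a fixed complement of its image. So $\|q+\delta^0L\|\geq C\|L\|$ for a constant $C>0$. For $\sigma$ close to $\rho$, this forces $L=0$.
\end{proof}

\paragraph{The determinant.}
The next lemma brings in the Alexander polynomial.

\begin{lemma}\label{lem:f}
There is a $T$-invariant regular function $f$ on $\Sigma$ with the following properties.
\begin{itemize}
\item[(i)] $f$ vanishes at every point of $S$ with $p\neq0$.
\item[(ii)] The curve $s\mapsto\rho_{s\lambda}$ lies in $S$, and $f(\rho_{s\lambda})=w(s)\,D_1^+(s^n\tau)$ for a Laurent polynomial $w$ with $w(1)\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r^+(\sigma)\in(\MM_\tau^+)^{g-1}$ be the tuple of upper right blocks of the matrices $r_j(\sigma)$. Its entries are polynomials in the entries of \eqref{eq:blocks}, and they have weight $1$ under $T$. A monomial of weight $1$ is an entry of $p$ times an invariant monomial. Hence
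\[
r^+(\sigma)=P(\sigma)\,p,\qquad P(\sigma)\colon W_+\to(\MM_\tau^+)^{g-1},
\]
where $P$ is a matrix of invariant regular functions. It is square by Corollary~\ref{cor:alex}(iii). Put $f=\det P$. Since $r^+=0$ on $S$, property (i) holds.

For $s\in\C^*$ and $p\in W_+$, define $\sigma$ by
\[
\sigma_i=\begin{pmatrix}s^b\Id_a&p_i\\0&s^{-a}\Id_b\end{pmatrix}\rho(\gamma_i)
=\begin{pmatrix}\Id_a&s^ap_i\\0&\Id_b\end{pmatrix}\rho_{s\lambda}(\gamma_i).
\]
This point lies in $\Sigma$ because $(J,\dots,J)\in W_0$. For $p=0$ it is $\rho_{s\lambda}$. Multiplying out the relators gives $r^+(\sigma)=s^a\,\delta^1_{s^n\tau}\,p$. Also $P(\sigma)=P(\rho_{s\lambda})$, since $\rho_{s\lambda}$ is in the closure of the orbit $T\sigma$. Therefore
\[
P(\rho_{s\lambda})=s^a\,\delta^1_{s^n\tau}|_{W_+},
\]
and (ii) follows from Corollary~\ref{cor:alex}(iii).
\end{proof}

\section{The necessary condition}\label{sec:nec}

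\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Suppose first that the summands of $\rho=\rho_\lambda$ are not isomorphic. Then $\rho$ is a limit of irreducible points of $S$. These have $p\ne0$, so $f$ vanishes at them, and hence at $\rho$. By Lemma~\ref{lem:f}(ii), $\Delta_1^-(\lambda^{-n})=D_1^+(\tau)=0$. Replacing $(\alpha,\beta,\lambda)$ by $(\beta,\alpha,\lambda^{-1})$ gives $\Delta_1^+(\lambda^n)=0$.

If the summands are isomorphic, then $a=b$ and $\MM^\pm_\tau\cong\C\oplus\fsl_a(\C)_{\Ad\alpha}$. So $h^0=1$ and $h^1=a$ for both signs, and Corollary~\ref{cor:alex}(ii) concludes when $a>1$.

The case $a=1$ does not occur. Indeed, $\rho$ would be central, so that $Z^1(\Gamma;\fsl_2(\C))=\Hom(\Gamma,\fsl_2(\C))$ and $\dim_\rho R_2(\Gamma)\le3$. But by Proposition~\ref{prop:dim}, $R_2(\Gamma)$ has dimension at least $4$ at every limit of irreducible representations.
\end{proof}

\section{The sufficient condition}\label{sec:suf}

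Here and in the next section we assume that $D_0^-(\tau)\ne0$ and that $\tau$ is a simple root of $D_1^-$. These are the hypotheses of Theorem~\ref{thm:suf}. Section~\ref{sec:slice} applies, and $D_0^+(\tau)\neq0$. By Lemma~\ref{lem:dual}, $\tau$ is also a simple root of $D_1^+$. Corollary~\ref{cor:alex} then gives $\dim H^1(\Gamma;\MM^\pm_\tau)=1$. By \eqref{eq:dec} and infinitesimal regularity, the space
\[
E=W\cap Z^1(\Gamma;\fsl_n(\C)_{\Ad\rho})\cong H^1(\Gamma;\fsl_n(\C)_{\Ad\rho})
\]
has dimension $n+1$. It has linear coordinates $x=(x_1,\dots,x_{n-1})$ of weight $0$ and $u_\pm$ of weight $\pm1$.

\paragraph{Coordinates.}
The set $S$ is defined in $\Sigma$ by the entries of the matrices $r_j(\sigma)-\Id_n$. Each entry is homogeneous under $T$, and the common kernel of their differentials on $T_\rho\Sigma=W$ is $E$. Choose a maximal family of entries whose differentials on $W$ are independent, and let $N\subset\Sigma$ be its zero set. Then $N$ is $T$-stable, contains $S$, and is smooth at $\rho$ with tangent space $E$.

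Composing $c$ with a $T$-equivariant projection $W\to E$ gives an equivariant map
\[
(x,u_+,u_-)\colon N\to E,
\]
which is a chart at $\rho$. By equivariance, $u_+$ is a linear form in $p$ and $u_-$ is a linear form in $q$.

The curve $s\mapsto\rho_{s\lambda}$ lies in $\{u_+=u_-=0\}$, and by Lemma~\ref{lem:f}(ii) the function $f$ has a simple zero on it at $\rho$. So we may assume that $\partial f/\partial x_1\neq0$ at $\rho$. Choose a coordinate polydisc $\Omega\subset N$ centered at $\rho$ such that Lemma~\ref{lem:irr} holds on $S\cap\Omega$, and such that
\[
H=\{f=0\}\cap\Omega
\]
is a graph $x_1=h(x_2,\dots,x_{n-1},u_+,u_-)$ over a polydisc. In particular, $H$ is a connected manifold of dimension $n$.

\begin{prop}\label{prop:fill}
The hypersurface $H$ is contained in $S$.
\end{prop}

\begin{proof}
Take a small nonzero cocycle $d\in W_+\cap E$ and put
\[
\rho^+=\begin{pmatrix}\Id_a&d\\0&\Id_b\end{pmatrix}\rho .
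\]
This is a point of $S\cap\Omega$ with $p=d\neq0$ and $q=0$. By Lemma~\ref{lem:irr}, its only proper nonzero invariant subspace is $\C^a\oplus0$.

Suppose that a nonscalar matrix $A$ commutes with $\rho^+$, and let $\kappa$ be an eigenvalue of $A$. Then the kernel and the image of $A-\kappa\Id_n$ both equal $\C^a\oplus0$. This makes the summands of $\rho$ isomorphic, which is false. So Proposition~\ref{prop:dim} applies to $\rho^+$. Since $S$ is cut out of $R_n(\Gamma)$ by $n^2-2$ equations,
\[
\dim_{\rho^+}S\geq(n^2+n-2)-(n^2-2)=n .
\]
Near $\rho^+$ we have $p\neq0$, so there $S$ lies in $H$ by Lemma~\ref{lem:f}(i). As $H$ is a manifold of dimension $n$, the analytic subset $S\cap H$ contains a nonempty open subset of $H$. Since $H$ is connected, $S\cap H=H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suf}]
The points of $H$ with $x_2=\dots=x_{n-1}=0$ and $u_+=u_-=\varepsilon$ form an analytic path through $\rho_\lambda$. They are representations by Proposition~\ref{prop:fill}. For $\varepsilon\neq0$ they are irreducible by Lemma~\ref{lem:irr}.
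\end{proof}

\section{The character variety near $\chi_\lambda$}\label{sec:nbhd}

To prove Theorem~\ref{thm:str}, we locate the block diagonal representations in $\Omega$ and then pass to the quotient.

\begin{lemma}\label{lem:diag}
Every point of $\Omega$ with $u_+=u_-=0$ is a block diagonal representation.
\end{lemma}

\begin{proof}
The map $(\alpha',\beta',\lambda')\mapsto(\lambda'^{\,b\varphi}\otimes\alpha')\oplus(\lambda'^{\,-a\varphi}\otimes\beta')$ is injective near $(\alpha,\beta,\lambda)$. By Proposition~\ref{prop:dim} applied to $\alpha$ and $\beta$, the block diagonal representations have dimension at least $(a^2+a-2)+(b^2+b-2)+1$ at $\rho$. Among them, membership in $\Sigma$ is given by $\dim B^1(\Gamma;\mathcal D)=a^2+b^2-2$ equations. So those in $S$ form an algebraic set of dimension at least $n-1$ at $\rho$. Within $\Omega$ this set lies in the connected $(n-1)$-dimensional manifold $\{u_+=u_-=0\}$, hence it fills that manifold.
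\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:str}]
The orbit of $\rho$ is closed, because $\rho$ is semisimple \cite[Theorem~1.27]{LM85}. Its stabilizer is $T$, and $\Sigma$ is transverse to it, of complementary dimension. So Theorem~\ref{thm:luna} applies to $G\times_T\Sigma\to\SL_n(\C)^g$ at $[1,\rho]$. The preimage of $R_n(\Gamma)$ is $G\times_TS$. Thus the germ of $X_n(\Gamma)$ at $\chi_\lambda$ is identified with the germ of $S\git T\subset N\git T$ at the image of $\rho$.

Theorem~\ref{thm:luna} also applies to the $T$-equivariant map $N\to E$ at the fixed point $\rho$. It shows that $x$ and $u=u_+u_-$ are local coordinates on $N\git T$, with values in $E\git T=\C^n$. The invariant function $f$ descends to a function $f(x,u)$ with $f(0)=0$ and $\partial f/\partial x_1(0)\ne0$. We claim that, as germs,
\begin{equation}\label{eq:model}
(X_n(\Gamma),\chi_\lambda)\cong\big(\{(x,u)\in\C^n\mid u\,f(x,u)=0\},\,0\big).
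\end{equation}

Indeed, $uf$ vanishes on $S$ by Lemma~\ref{lem:f}(i). Conversely, a point $(x,u)$ near $0$ is the image of the point $(x,\sqrt u,\sqrt u)$ of $\Omega$. If $u=0$, this is a block diagonal representation by Lemma~\ref{lem:diag}. If $u\neq0$ and $f(x,u)=0$, it is a representation by Proposition~\ref{prop:fill}, and it is irreducible by Lemma~\ref{lem:irr}. This proves \eqref{eq:model}. It also shows that the reducible characters near $\chi_\lambda$ are exactly those with $u=0$.

Since $du$ and $df$ are independent at $0$, the germ \eqref{eq:model} has two branches, $\{f=0\}$ and $\{u=0\}$. They are smooth of dimension $n-1$ and meet transversally along a manifold of dimension $n-2$.

Each branch lies in a unique algebraic component of $X_n(\Gamma)$, and the germ of each component through $\chi_\lambda$ is a union of branches. Let $Y$ be the component containing $\{f=0\}$ and $Z$ the one containing $\{u=0\}$. The reducible characters form a Zariski closed set, and $\{u=0\}$ is Zariski dense in $Z$. Hence all characters in $Z$ are reducible. The branch $\{f=0\}$ contains irreducible characters, so $Y\ne Z$. The germs of $Y$ and $Z$ are therefore the two branches, and no other component passes through $\chi_\lambda$.
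\end{proof}

\section{An example}\label{sec:ex}

For the trefoil and $a=b=1$, the equations can be written out. Use the presentation $\langle\gamma_1,\gamma_2\mid\gamma_1\gamma_2\gamma_1=\gamma_2\gamma_1\gamma_2\rangle$ and, following Riley \cite{Ril84}, the matrices
\[
\sigma_1=\begin{pmatrix}x&u_+\\0&x^{-1}\end{pmatrix},\qquad
\sigma_2=\begin{pmatrix}x&0\\u_-&x^{-1}\end{pmatrix}.
\]
This three-dimensional family plays the role of $N$. One finds
\[
\sigma_1\sigma_2\sigma_1-\sigma_2\sigma_1\sigma_2=f\cdot\begin{pmatrix}0&u_+\\-u_-&0\end{pmatrix},
\qquad f=x^2-1+x^{-2}+u_+u_- .
\]
On $u_+u_-=0$, the function $f$ is the Alexander polynomial evaluated at $x^2$. The representations in the family are the diagonal ones together with the whole hypersurface $f=0$, in agreement with Proposition~\ref{prop:fill} and \eqref{eq:model}.

\end{document}
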